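# Edges in few perfect matchings of $r$-graphs: a linear bound and the remaining solitude patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 3-edge-connected $r$-graph of order at least four is known to have at most six edges that lie in exactly one perfect matching. We prove that, for every $k$, it has $O(k)$ edges that lie in at most $k$ perfect matchings. The constant is independent of $r$ and of the order, and linear growth in $k$ is best possible. For $k=1$ we characterize the solitude patterns $(2)$, $(1,1)$ and $(1)$ for every $r$, which solves the open problem of Narayana, Mattiolo, Gohokar and Kothari. We also count the 3-connected cubic graphs with exactly one solitary edge.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. We write $\partial X$ for the set of edges leaving a vertex set $X$, and $d(X)=|\partial X|$. For $r\ge3$, an *$r$-graph* is a connected $r$-regular graph with $d(X)\ge r$ whenever $|X|$ is odd.

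An edge is *solitary* if it lies in exactly one perfect matching. Group the solitary edges by the perfect matching that contains them. The sizes of the groups, in nonincreasing order, form the *solitude pattern*.

### Previous results

- Esperet, Král', Škoda and Škrekovski [3] proved that a 3-connected cubic graph with a solitary edge arises from $K_4$ by repeatedly replacing vertices by triangles.
- Goedgebeur, Mattiolo, Mazzuoccolo, Renders and Wolf [4] described these graphs inductively, proved that they have at most six solitary edges, and characterized those with at least three.
- Narayana, Mattiolo, Gohokar and Kothari [6] extended this to 3-edge-connected $r$-graphs of order at least four. These have at most six solitary edges, and at most four if $r\ge4$. They characterized all patterns with at least three solitary edges, and pattern $(2)$ for $r=3$. They left open the patterns $(1,1)$ and $(1)$ for all $r$, and $(2)$ for $r\ge4$.
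- Qian and Li [7] then characterized the 3-connected cubic graphs with exactly two solitary edges, by kernels and expansions. This covers $(1,1)$ for $r=3$.

### New results

Let $D(e)=D_G(e)$ be the dimension of the convex hull of the incidence vectors of the perfect matchings containing $e$. Then $e$ lies in at least $D(e)+1$ perfect matchings, and $e$ is solitary exactly when $D(e)=0$.

**Theorem 1.** *Let $G$ be a 3-edge-connected $r$-graph of order at least four, and let $k$ be a positive integer. At most $150000\,k$ edges of $G$ satisfy $D(e)<k$. In particular, at most $150000\,k$ edges lie in at most $k$ perfect matchings.*

I know of no earlier bound depending only on $k$ for any $k\ge2$, even for cubic graphs. The constant is not optimized, but the order of growth is sharp: replacing each edge of $K_4$ by $k$ parallel edges gives $6k$ edges, each in exactly $k$ perfect matchings. The connectivity hypothesis is needed, since an $r$-graph of order $n$ with 2-cuts can have $n/2$ solitary edges [6].

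For $k=1$ we complete the classification. A *scheme* consists of a tree $T$ and some pairings, as follows. The vertices of $T$ are leaves and *nodes* of degree four, and there is at least one node. At every node, each colour $c\in\{1,\dots,r\}$ is assigned one of the three ways to split the four neighbours into two pairs. All three pairings must occur at every node.

Following the pairings of colour $c$ decomposes $T$ into leaf-to-leaf paths. The graph $G(T)$ has the leaves as vertices, and has an edge of colour $c$ joining the ends of each such path.

A colour is *private* at a node if no other colour has the same pairing there. It is *straight* at a node if it pairs two neighbours that are both nodes. For a leaf $v$, call $(v,c)$ a *source* if, at every node, $c$ is private and pairs the neighbour in the direction of $v$ with a leaf.

**Theorem 2.** *Every $G(T)$ is a 3-edge-connected $r$-graph, and its edge of colour $c$ at $v$ is solitary if and only if $(v,c)$ is a source. Every 3-edge-connected $r$-graph of order at least four with a solitary edge is of the form $G(T)$.*

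We use three explicit families of schemes.

**Binary schemes.** Take any full binary tree with at least one internal vertex. Attach a leaf $v$ as parent of the root, and attach one further leaf to each internal vertex. At each node, colour 1 pairs the parent with this further leaf. Split $\{2,\dots,r\}$ into two nonempty sets, freely at each node. The colours of the two sets pair the parent with the left and the right child, respectively. These are exactly the schemes in which $(v,1)$ is a source.

**Caterpillars.** The nodes form a path, and colour 1 is private at every node and straight at none.

**Combs.** Let $a=(a_1,\dots,a_p)$ be a nonempty sequence of positive integers. The comb $L_r(a)$ has a *spine* $vN_1\cdots N_pv'$. For each $i$ it has a *tooth* $u_iN_iN_{i,2}\cdots N_{i,a_i}z_i$, a path meeting the spine only in $N_i$. Here $v,v',u_i,z_i$ are leaves, and each $N_{i,j}$ with $j\ge2$ receives two further leaves. Colours $3,\dots,r$ pair neighbours along the spine and along the teeth. At $N_i$, colour 1 pairs $u_i$ with the spine neighbour towards $v$, and colour 2 pairs $u_i$ with the one towards $v'$. At $N_{i,j}$, colours 1 and 2 take the two remaining pairings; the two choices are isomorphic.

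Call $a$ *small* if there is an index $i\le2$ with $p\le i+1$, $a_i\le3$, and $a_j\le2$ for all $j\ne i$. Small sequences have sum at most 7.

**Theorem 3.** *For every $r\ge3$, the 3-edge-connected $r$-graphs with one or two solitary edges are exactly the following.*

1. *Pattern $(2)$: the graphs $G(T)$, where $T$ is a caterpillar in which every colour $c\neq1$ fails to be private at some node or is straight at two or more nodes.*
2. *Pattern $(1,1)$: the graphs $G(L_r(a))$, where $a_i\ge2$ for some $i<p$, $a_j\ge2$ for some $j>1$, and $a$ is not small if $r=3$. Two such sequences give isomorphic graphs if and only if they are equal or are reverses of each other.*
3. *Pattern $(1)$: the graphs $G(T)$, where $T$ is a binary scheme that is neither a caterpillar nor, after renaming colours, a comb.*

**Corollary 4.** *Let $n=2m+2$ with $m\ge8$, and let $C_j$ be the $j$th Catalan number. For every $r\ge3$, the number of 3-edge-connected $r$-graphs of order $n$ with pattern $(1,1)$ is $2^{m-2}+2^{\lfloor m/2\rfloor-1}-m$. The number of 3-connected cubic graphs of order $n$ with exactly one solitary edge is*
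$$E_m-5\cdot2^{m-3}+\lfloor 3m/2\rfloor-1,\qquad E_m=\begin{cases}(C_m+3C_{(m-1)/2})/4,& m\text{ odd},\\ (C_m+2C_{m/2-1})/4,& m\text{ even}.\end{cases}$$

Contraction of odd $r$-cuts is also central in [6]. From Esperet, Kardoš, King, Král' and Norine [2] we borrow two ideas: finding many disjoint alternating cycles in a random perfect matching, and superimposing several random perfect matchings.

## 2. Tools

A connected graph with at least one edge is *matching covered* if every edge lies in a perfect matching. A graph is *factor-critical* if deleting any one vertex leaves a graph with a perfect matching. We use three classical results.

**Edmonds' theorem** [1] implies that every $r$-graph has a probability distribution $\mu$ on its perfect matchings under which each edge has probability $1/r$. Fix such a $\mu$. An *odd $r$-cut* is a cut $\partial X$ with $|X|$ odd and $d(X)=r$. A perfect matching meets it at least once, and the expected number of times is one. So every matching in the support of $\mu$ meets every odd $r$-cut exactly once.

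**The Gallai–Edmonds theorem** [5, Ch. 3]. Suppose $J$ has a matching that misses exactly one vertex. Then there is $A\subseteq V(J)$ such that:

- $J-A$ has exactly $|A|+1$ odd components, and they are factor-critical;
- its even components have perfect matchings;
- every nonempty $A'\subseteq A$ has neighbours in more than $|A'|$ odd components.

**The two-ear theorem** [5, Ch. 5]. A matching covered graph $Q$ has matching covered subgraphs $K_2=Q_0\subset\dots\subset Q_\ell=Q$, each obtained from the previous one by adding one or two ears. An ear is a path of odd length with only its ends in the previous graph.

Let $\Gamma_e$ be the spanning subgraph formed by all perfect matchings containing $e$. Its components are matching covered, and each is a single edge or has minimum degree at least two. Let $\beta$ denote the number of edges, minus the number of vertices, plus the number of components.

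**Lemma 5.** *$\beta(\Gamma_e)\le2D(e)$. In particular, $|E(\Gamma_e)|\le |V(G)|+2D(e)$.*

*Proof.* The perfect matchings containing $e$ are exactly the perfect matchings of $\Gamma_e$, and dimension is additive over components. Take a component $Q$ and an ear decomposition as above, so $\ell\ge\beta(Q)/2$. For each $i$, choose a perfect matching of $Q_i$ which, if $i\ge1$, contains an end edge $h_i$ of a new ear. Extend it to $Q$ by matching the interiors of later ears along those ears. The $i$th matching contains $h_i$ and no $h_j$ with $j>i$. Hence these $\ell+1$ matchings are affinely independent. ∎

### Decomposition trees

An $r$-graph of order at least four is *prime* if every odd $r$-cut has a single vertex as one shore. Contracting a shore of an odd $r$-cut gives an $r$-graph and preserves 3-edge-connectivity.

Consider a tree $T$ with leaf set $V(G)$, and call its other vertices nodes. A *side* is the set of leaves on one side of an edge of $T$. For a connected set $B$ of nodes, the *branches* at $B$ are the sets of leaves of $T$ in the components of $T-B$. Let $G_B$ be obtained by contracting each branch to a vertex, and write $G_N$ for $G_{\{N\}}$. An edge of $G$ *passes through* the nodes on the path of $T$ between its ends. It appears in $G_B$ exactly when it passes through a node of $B$.

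Call $T$ a *decomposition tree* if every side is a shore of an odd $r$-cut and every $G_N$ is prime. Every $r$-graph of order at least four has one: start with a star, and split a node $N$ whenever $G_N$ is not prime.

If $X$ is a side and $g\in\partial X$, then $G[X]$ minus the end of $g$ has a perfect matching. Indeed, restrict a matching from the support of $\mu$ that contains $g$. Consequently every perfect matching of $G_B$ extends to one of $G$.

For a side $X$ not containing both ends of $e$, put
$$R_e(X)=\{g:\ P\cap\partial X=\{g\}\text{ for some perfect matching }P\ni e\}.$$
This set is nonempty. When $T$ is rooted at an end of $e$, let $X_N$ be the set of leaves below a node $N$, and write $R(N)=R_e(X_N)$.

**Lemma 6.** *Root a decomposition tree of an $r$-graph at an end $v$ of $e$.*

(a) *Let $B$ be a connected set of nodes with top node $N$, and let $g\in R(N)$. If a perfect matching of $G_B$ contains $g$, then its edge at any branch $X\not\ni v$ belongs to $R_e(X)$.*

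(b) *If $X'\subseteq X$ are sides and $v\notin X$, then $|R_e(X')|\ge|R_e(X)|$.*

(c) *Let $B_1,\dots,B_t$ be disjoint connected sets of nodes with top nodes $N_i$, and let $g_i\in R(N_i)$. Then $\sum_i D_{G_{B_i}}(g_i)\le D(e)$.*

*Proof.* (a) Fix a matching $P$ witnessing $g\in R(N)$. Extend the given matching to $G$, using $P$ inside the branch containing $v$. The result contains $e$ and meets $\partial X$ once.

(b) Suppose $P$ is in the support of $\mu$ and contains some $g\in R_e(X)$. Keep $P$ on $G[X]$ and use a witness for $g$ elsewhere. The result contains $e$ and agrees with $P$ on $\partial X'$. So $P$ contains an edge of $R_e(X')$. Taking probabilities gives $|R_e(X)|/r\le|R_e(X')|/r$.

(c) Order the sets by nondecreasing depth of $N_i$, and let $E_i=E(G_{B_i})\setminus\partial X_{N_i}$. Extend all perfect matchings of $G_{B_i}$ containing $g_i$ as in (a), using one fixed witness. Their differences are supported on $G[X_{N_i}]$. Among them are $D_{G_{B_i}}(g_i)$ vectors whose restrictions to $E_i$ are linearly independent.

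If $j>i$, then $B_i$ has no node at or below $N_j$, so $G[X_{N_j}]$ contains no edge of $E_i$. The chosen vectors therefore form a block triangular system and are linearly independent. ∎

## 3. Prime graphs

**Lemma 7.** *Let $e=uv$ be an edge of a prime $r$-graph $G$ of order $n$. Then at most four vertices have degree one in $\Gamma_e$, and $n\le4+24D(e)$.*

*Proof.* Write $\rho(x)$ for the degree of $x$ in $\Gamma_e$. Call a nonempty set $W\subseteq V(G)\setminus\{u,v\}$ *light* if it is a union of components of $\Gamma_e$ and $d(W)\le2r-2$. The set $V(G)\setminus\{u,v\}$ is light. For light $W$, the perfect matchings of $G[W]$ are exactly the restrictions of the perfect matchings containing $e$.

*Step 1: a counting inequality.* Let $W$ be light and $w\in W$. Apply Gallai–Edmonds to $G[W]-w$, obtaining $A$ and the family $\mathcal K$ of odd components. Put $S=A\cup\{w\}$. Let $K_0$ be the odd set consisting of $w$ and the even components. Let $H$ be the bipartite multigraph between $S$ and $\mathcal K$ given by the edges of $G$.

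Since $|S|=|\mathcal K|$, every perfect matching of $G[W]$ induces one of $H$. Conversely, every perfect matching of $H$ extends to $G[W]$. By Hall's theorem, $A$ can be matched onto $\mathcal K$ minus any one member. Hence exactly $\rho(w)$ edges join $w$ to members of $\mathcal K$.

Every other edge leaving one of the $|A|+2$ sets in $\mathcal K\cup\{K_0\}$ goes to $A$ or leaves $W$. Therefore
$$\sum_{K\in\mathcal K\cup\{K_0\}}\bigl(d(K)-r\bigr)\le r|A|+(2r-2)+2\rho(w)-r(|A|+2)=2\rho(w)-2.\tag{1}$$
Each summand is even and nonnegative. Each of these sets has at least three vertices in its complement. By primeness, a summand is zero only if its set is a single vertex.

*Step 2: vertices of degree one.* We may assume $n\ge6$. Let $g\ne e$ be a single-edge component of $\Gamma_e$. Apply (1) to an end $w$ of $g$, with $W=V(G)\setminus\{u,v\}$. All the sets are single vertices and equality holds. It follows that $\partial(A\cup\{u,v\})=E(G)\setminus\{e,g\}$.

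Suppose $g'$ is a third single-edge component. Taking the symmetric difference of two cuts shows that $\{g,g'\}$ is a cut. Its shores are even, so one shore $Y$ has at least four vertices. If $y$ is the end of $g$ in $Y$, then $d(Y-y)=r$, contradicting primeness. So $\Gamma_e$ has at most two single-edge components.

*Step 3: the other components.* Let $Q$ be a component of $\Gamma_e$ of minimum degree at least two. Let $W$ be a minimal light set containing $V(Q)$. For $Z\subseteq W$, let $\delta(Z)$ count the edges from $Z$ to $V(G)\setminus W$. Take $w\in V(Q)$ and use the notation of Step 1.

We claim that every nonempty proper subset $S'\subset S$ has more than $|S'|$ neighbours in $H$. Otherwise it has exactly $|S'|$ neighbours, and so it contains $w$. Let $S''=S\setminus S'$, let $Z$ be the union of the $|S''|$ members of $\mathcal K$ not adjacent to $S'$, and put $U=S''\cup Z$.

Every perfect matching of $G[W]$ matches $U$ internally. So $U$ is a union of components of $\Gamma_e$, and it is disjoint from $Q$. At least $r|S''|-\delta(Z)$ edges join $Z$ to $S''$, and none joins $Z$ to $W\setminus U$. Hence at most $\delta(Z)$ edges join $U$ to $W\setminus U$. This gives $d(W\setminus U)\le d(W)$, contradicting minimality and proving the claim.

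By the claim and Hall's theorem, every edge of $H$ lies in a perfect matching of $H$, and so belongs to $\Gamma_e$. Call $x\in W$ *full* if $\rho(x)+\delta(x)=r$. Every single-vertex member of $\mathcal K$ is full, and $w$ is full if $K_0=\{w\}$.

Suppose $\rho(w)=2$. By (1), at most one set in $\mathcal K\cup\{K_0\}$ has more than one vertex. If the two edges of $Q$ at $w$ go to different members of $\mathcal K$, then $w$ has a full neighbour in $Q$. If they go to the same member $K$, then $K$ or $K_0$ is a single vertex. In either case, $w$ is full or has a full neighbour in $Q$.

At most $(2r-2)/(r-2)\le4$ full vertices have $\rho=2$. Every vertex of $Q$ is equal or adjacent in $Q$ to one of these, or to a vertex with $\rho\ge3$. Thus, summing over vertices of $Q$,
$$|V(Q)|\le12+\sum_{\rho(x)\ge3}(\rho(x)+1)\le12+4\sum_x(\rho(x)-2)=12+8(\beta(Q)-1)\le12\beta(Q).$$
Step 2 and Lemma 5 now give $n\le4+12\beta(\Gamma_e)\le4+24D(e)$. ∎

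In particular, a prime $r$-graph with a solitary edge has order four.

## 4. The structure seen from one edge

In this section $G$ is a 3-edge-connected $r$-graph with a fixed decomposition tree.

In a regular graph of order four, complementary pairs of vertices are joined by equally many edges. So an edge is solitary exactly when it has no parallel copy. If such a graph is 3-edge-connected and has a solitary edge, all six pairs of vertices are adjacent.

**Lemma 8.** *Suppose $h$ passes through adjacent nodes $N,N'$ and is solitary in both $G_N$ and $G_{N'}$. Then $G_{\{N,N'\}}$ has two perfect matchings whose intersection is $\{h\}$.*

*Proof.* Both $G_N$ and $G_{N'}$ have order four. Apart from the ends of $h$, the graph $G_{\{N,N'\}}$ has two vertices $y,z$ coming from $N$ and two vertices $y',z'$ coming from $N'$. One perfect matching is $\{h,yz,y'z'\}$.

Since $h$ has no parallel copy in $G_N$ or $G_{N'}$, the other $r-1$ edges in the cut defined by $NN'$ join $\{y,z\}$ to $\{y',z'\}$. They cover all four vertices, because all pairs are adjacent in $G_N$ and in $G_{N'}$. A bipartite graph with two vertices in each class and no isolated vertex has a perfect matching. Adding $h$ gives the second matching. ∎

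Root the tree at an end of an edge $e$. Call a node $N$ *tame* if every $g\in R(N)$ is solitary in $G_N$ and ends at a leaf child of $N$. Otherwise call $N$ *wild*. Tame nodes have degree four.

**Lemma 9.** *There are at most $4D(e)$ wild nodes, and their degrees sum to at most $40D(e)$.*

*Proof.* Say that $N$ has type 1 if some $g\in R(N)$ is not solitary in $G_N$. By Lemma 7, its degree is then at most $28D_{G_N}(g)$. By Lemma 6(c), there are at most $D(e)$ nodes of type 1, with total degree at most $28D(e)$.

Any other wild node $N$ has degree four, and some $g\in R(N)$ passes through a child node $N'$. Fix one such choice for each $N$. By Lemma 6(a), $g\in R(N')$. The node $N'$ has type 1 for at most $D(e)$ nodes $N$.

For the remaining $N$, Lemma 8 gives $D_{G_{\{N,N'\}}}(g)\ge1$. The pairs $\{N,N'\}$ with $N$ at even depth are disjoint, and so are those with $N$ at odd depth. By Lemma 6(c), there are at most $2D(e)$ such pairs. ∎

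A *square* is a set $Z$ of four vertices with $d(Z)=4$ that induces a 4-cycle, possibly with parallel edges. An edge *lies in* $Z$ if both its ends do.

**Lemma 10.** *Let $X$ be a side containing no end of $e$, with $|R_e(X)|\ge2$. Then at most $200D(e)+5$ vertices of $X$ are incident with an edge that lies in no square.*

*Proof.* We may assume $X=X_{N_0}$ for a node $N_0$, and we work in the subtree rooted at $N_0$. By Lemma 6(b), every node $N$ in it has $|R(N)|\ge2$.

Let $N$ be tame. Any two edges of $R(N)$ end at distinct leaf children $a,b$, since they are not parallel in $G_N$. Let $N'$ be the third child. By the multiplicities in $G_N$, exactly $r-2$ edges join $a$ to $b$, and each of $a,b$ sends exactly one edge into the branch of $N'$.

Suppose $N'$ is a node. Then $R(N)$ has exactly two edges. By Lemma 6(a), the two edges from $a,b$ into $X_{N'}$ belong to $R(N')$. If $N'$ is also tame, they end at distinct leaf children $a',b'$, which are joined by $r-2$ edges. Then $\{a,b,a',b'\}$ is a square.

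Thus the tame nodes form disjoint descending paths, each starting at $N_0$ or at a child of a wild node. If $N$ is an interior node of such a path, every edge at a leaf child of $N$ lies in a square. The end nodes of each path have at most five leaf children in total.

The exceptional vertices are among these leaves and the leaf children of wild nodes. By Lemma 9 there are at most $5(40D(e)+1)$ of them. ∎

## 5. Proof of Theorem 1

We first treat edges that lie in one perfect matching.

**Proposition 11.** *Let $G$ be as in Theorem 1, and let $M$ be in the support of $\mu$. Then $F=\{f\in M:D(f)<k\}$ has at most $1225k$ elements.*

*Proof.* We begin with the edges of $F$ that lie in squares. Take a maximal family of disjoint squares, each containing an edge of $F$, and let $t$ be its size.

For a square $Z$ and a random matching $P$ from $\mu$, the number $|P\cap\partial Z|$ is even and has mean $4/r$. So it is zero with probability at least $1/3$. Hence some perfect matching matches at least $t/3$ of the chosen squares internally. If $t>0$, rematch one of these squares so as to use an edge $f\in F$. The others can be rematched independently, so $D(f)\ge t/3-1$. Thus $t\le3k$.

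By maximality, an edge of $F$ lying in any square has an end in, or adjacent to, a chosen square. There are at most $8t$ such vertices. So at most $24k$ edges of $F$ lie in squares. Let $F'$ be the rest of $F$.

Call a side $X$ *open* if, for some $f\in F$, it contains no end of $f$ and $|R_f(X)|\ge2$. By Lemma 10 applied to $f$,
$$\text{at most }200k\text{ edges of }F'\text{ have an end in any given open side.}\tag{2}$$

We may assume $F\neq\emptyset$. Fix $e\in F$, root the tree at an end of $e$, and define tame and wild with respect to $e$. The matching $M$ induces a perfect matching of every $G_N$, and its edge in $\partial X_N$ belongs to $R(N)$. If $N$ is tame, this edge ends at a leaf child, and both edges of $M$ in $G_N$ are solitary in $G_N$.

*Case 1: some $f\in F$ passes through at least two nodes, all tame.* At each of these nodes other than the top one, $f$ ends at a leaf child. So they form a set $B$ of two or three nodes. The branches at $B$ are the two ends of $f$ and at most six others.

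Consider one of these other branches, attached at $N\in B$. Apply Lemma 8 to $f$, the node $N$ and a neighbour of $N$ in $B$, and extend the two matchings to $G$. This shows that the branch is open. By (2), $|F'|\le1200k+1$, so $|F|\le1225k$.

*Case 2: there is no such $f$.* Let $F''$ consist of the edges of $F-e$ that pass through no wild node. Exactly $\deg(N)/2$ edges of $M$ pass through a node $N$. So Lemma 9 gives $|F\setminus F''|\le20D(e)+1\le20k$. We may assume $|F''|\ge2$.

Each $f\in F''$ passes through a single node $N_f$ and joins two leaf children of it. By tameness, the third child is also a leaf. The nodes $N_f$ are distinct, so each has an ancestor with at least two node children. Let $N$ be the nearest such ancestor of $N_f$, and let $N_1$ be its child towards $N_f$. The nodes at or below $N_1$ form a path, so $f$ is the only edge of $F''$ with an end in $X_{N_1}$. If $N$ is tame, it has exactly one other node child $N_2$.

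If $N$ or $N_2$ is wild for every $f\in F''$, then Lemma 9 gives $|F''|\le40k+4k$, and we are done.

Otherwise choose $f$ with $N$ and $N_2$ both tame. In $G_N$, the matching $M$ has an edge $h$ joining $X_{N_1}$ to $X_{N_2}$. It ends at a leaf child $y$ of $N_2$. Apply Lemma 8 to $h,N,N_2$, and extend both matchings to $G$, using $M$ inside $X_{N_1}$. Both extensions contain $f$.

Hence the four branches at $\{N,N_2\}$ other than $X_{N_1}$ and $\{y\}$ are open. Since $h\notin F''$, (2) gives $|F'\cap F''|\le800k+1$. Thus $|F|\le24k+20k+801k$. ∎

The next lemma needs no regularity or connectivity hypothesis.

**Lemma 12.** *Let $P_1,\dots,P_4$ be perfect matchings, not necessarily distinct, of a graph of order $n\ge4$, and let $e_i\in P_i$. Then*
$$\sum_{i\ne j}|P_j\cap E(\Gamma_{e_i})|\ge n/10.$$

*Proof.* Let $H$ be the 4-regular multigraph whose colour classes are disjoint copies of $P_1,\dots,P_4$. Regard $e_i$ as an edge of colour $i$. Call a vertex *rigid* if, for every $i$, all perfect matchings of $H$ containing $e_i$ use colour $i$ at that vertex. A nonrigid vertex is covered by $P_j\cap E(\Gamma_{e_i})$ for some $i\ne j$. So it suffices to find $n/5$ nonrigid vertices.

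A component of $H$ containing a rigid vertex contains every $e_i$. So all rigid vertices lie in one component $J$. If there are at most two of them, we are done. Otherwise $J$ is a 4-graph of order at least four. We show that every rigid vertex has a nonrigid neighbour, which suffices because $H$ is 4-regular.

Suppose $w$ and all its neighbours are rigid. Take a decomposition tree of $J$, and let $N$ be the node adjacent to $w$. Each colour class meets each odd 4-cut once, so $J_N$ inherits a proper 4-edge-colouring. Let $U$ consist of $w$ and its neighbours in $J_N$.

Fix $i$, root the tree at an end of $e_i$, and let $g_i\in R(N)$ be the edge of colour $i$ in $\partial X_N$. We claim that every $Y\in U$ has degree one in the subgraph $\Gamma_{g_i}$ of $J_N$. This is clear if $Y$ is the branch containing the root. Otherwise, take a rigid vertex $y\in Y$. By Lemma 6(a) and (b), the degree of $Y$ is at most $|R_{e_i}(Y)|\le|R_{e_i}(\{y\})|=1$.

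Connectivity gives $|U|\ge3$. If $J_N$ has order four, the claim shows that every $g_i$ is solitary in $J_N$. Then $J_N$ has no parallel edges, which is impossible for a 4-regular graph of order four.

If $J_N$ has order at least six, then $|U|\ge4$, since $|U|=3$ would give $d(U)\le4$ and contradict primeness. By Lemma 7, $U$ is exactly the set of vertices of degree one in $\Gamma_{g_i}$. So colour $i$ matches $U$ internally. This holds for every $i$, contradicting connectivity. ∎

**Proof of Theorem 1.** Let $n=|V(G)|$ and $F=\{e:D(e)<k\}$, and assume $F\ne\emptyset$. Let $s$ be the maximum of $|P\cap F|$ over the support of $\mu$. Then $s\le n/2$, and $s\le1225k$ by Proposition 11.

Choose $e\in F$ uniformly, and then choose $P$ from $\mu$ conditioned on containing $e$. For every edge $g$,
$$\Pr[g\in P]=\frac r{|F|}\sum_{M\ni g}\mu(M)\,|M\cap F|\le\frac s{|F|}.$$
Take four independent pairs $(e_i,P_i)$ in this way. Lemma 12 and symmetry give the first inequality below. Independence and Lemma 5 give the second:
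$$\frac n{120}\le\mathbb E\,|P_2\cap E(\Gamma_{e_1})|\le\frac s{|F|}(n+2k).$$
Hence $|F|\le120s(1+2k/n)\le120(s+k)\le147120k$. ∎

## 6. The classification

**Proof of Theorem 2.** The graph $G(T)$ is $r$-regular and properly $r$-edge-coloured, so its odd cuts have at least $r$ edges. Growing $T$ one node at a time builds $G(T)$ from two vertices joined by $r$ edges. Each step replaces a vertex by three pairwise adjacent vertices.

Suppose a nonempty proper vertex set has a cut of at most two edges. All colours occur in the cut with the same parity, so at most one colour occurs. The cut is then a matching, so it cannot split the last triangle created. Contracting that triangle and applying induction gives a contradiction. Thus $G(T)$ is a 3-edge-connected $r$-graph. Each edge of $T$ is used once by each colour, so $T$ is a decomposition tree.

Let $e$ be the edge of colour $c$ at $v$, and root $T$ at $v$. For each node $N$, the edge $g_N$ of colour $c$ in $\partial X_N$ belongs to $R(N)$. If $e$ is solitary, all nodes are tame by Lemma 9, so $(v,c)$ is a source.

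Conversely, let $(v,c)$ be a source and let $P\ni e$ be a perfect matching. We show from the top down that $P\cap\partial X_N=\{g_N\}$. This is clear at the top node. Suppose it holds at $N$. The edge $g_N$ covers a leaf child of $N$, so $P$ matches the union of the other two lower branches internally. These branches are odd, and the only edge between them has colour $c$. So this edge is the only edge of $P$ leaving either branch. The induction continues, and $P$ is the colour class $c$.

Finally, let $G$ be a 3-edge-connected $r$-graph of order at least four with a solitary edge. Root a decomposition tree at an end $v$ of that edge. By Lemma 9 all nodes are tame, so every $G_N$ has order four with all pairs adjacent. Give the edges at $v$ distinct colours and proceed downwards. Complementary pairs in $G_N$ have equal multiplicity, so the colouring of $\partial X_N$ extends to a proper $r$-edge-colouring of $G_N$. These colourings define a scheme $T$ with $G(T)=G$. ∎

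**Proof of Theorem 3.** An $r$-graph of order two has $r\ge3$ solitary edges. So, by Theorem 2, it suffices to consider graphs $G(T)$. The unique perfect matching containing a solitary edge is its colour class, so the pattern records the numbers of solitary edges of each colour. By Theorem 2, a solitary edge passes through exactly one node.

*(A) Colour 1 has at least two solitary edges if and only if $T$ is a caterpillar, and it then has exactly two.*

Let two solitary edges of colour 1 pass through $N$ and $N'$. If $N=N'$, then $T$ has only one node. Otherwise apply the source condition for both edges along the path from $N$ to $N'$. At each node of this path, colour 1 pairs every neighbour on the path with a leaf. Hence $N$ and $N'$ have three leaves each, and the intermediate nodes have two each. So $T$ is a caterpillar with end nodes $N,N'$. This determines the two edges.

Conversely, in a caterpillar, two leaves paired by colour 1 at an end node give a solitary edge by Theorem 2.

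*(B) Colours 1 and 2 both have solitary edges if and only if $T$ is a comb.*

In a comb, $(v,1)$ and $(v',2)$ are sources. Conversely, let $e,e'$ be solitary edges of colours 1 and 2, passing through $N,N'$. Both colours are private everywhere, so colours $3,\dots,r$ share the third pairing at every node.

If $N=N'$, then $e$ and $e'$ have one common end; let $v,v'$ be their other ends. Otherwise let $v$ be the end of $e$ that colour 3 pairs with the neighbour of $N$ towards $N'$, and define $v'$ symmetrically. Take the path from $v$ to $v'$ as the spine.

Colour 3 follows the spine. At its end nodes this holds by the choice of $v,v'$. At an interior node, the source conditions forbid colours 1 and 2 to pair the two spine neighbours. At each spine node $N_i$, colour 1 pairs the neighbour towards $v$ with a leaf $u_i$. Colour 2 must then pair $u_i$ with the neighbour towards $v'$. At a node off the spine, colours 1 and 2 pair the neighbour towards the spine with two different leaves. Thus $T$ is a comb $L_r(a)$.

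*(C) In $L_r(a)$, colour 1 has two solitary edges exactly when $a_i=1$ for all $i<p$. Colour 2 has two exactly when $a_j=1$ for all $j>1$.*

If $a_i\ge2$ with $i<p$, then colour 1 is straight at $N_i$. If there is no such $i$, the comb is a caterpillar. Now use (A) and symmetry.

*(D) In $L_r(a)$, a colour other than 1 and 2 has a solitary edge exactly when $r=3$ and $a$ is small.*

Privacy requires $r=3$. The paths of colour 3 are the spine, the teeth, and one path through the two further leaves of each $N_{i,j}$ with $j\ge2$. Consider an edge of colour 3 passing through a single node $N^*$. The source condition says that every path of colour 3 has at most one node on each side of its node nearest to $N^*$.

If $N^*$ lies in tooth $i$, this forces $i\le2$, $p\le i+1$, $a_i\le3$, and $a_j\le2$ for $j\ne i$. Conversely, given these inequalities, take $N^*=N_i$ if $a_i=1$, and $N^*=N_{i,2}$ otherwise.

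*(E) In a caterpillar, a colour $c\ne1$ has a solitary edge exactly when it is private everywhere and straight at no more than one node.*

For necessity, rename $c$ as 2. By (A)–(C), the scheme is $L_r(1,\dots,1,a_p)$, in which colour 2 can be straight only at $N_p$. For sufficiency, take the node where $c$ is straight, or an end node if there is none. There $c$ pairs two leaves, and either of them forms a source with $c$.

The list for pattern $(2)$ follows from (A) and (E). The list for $(1,1)$ follows from (B)–(D), and the list for $(1)$ from (A) and (B).

It remains to prove the isomorphism statement. For $r=3$, the graph $G(T)$ determines $T$ up to renaming colours, for the following reasons. No two 3-cuts of a 3-connected cubic graph cross (see [6]). A 3-cut not displayed by $T$ would therefore give a nontrivial odd cut of some $G_N=K_4$, which is impossible. So the tree is determined by the 3-cuts. Moreover, every 3-edge-colouring induces one of each $G_N$, so it is determined by its colours at one vertex.

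The construction in (B) involves no choices. Hence, for $r=3$, the graph and the ordered pair $(e,e')$ determine $a$, and exchanging $e,e'$ reverses $a$. For $r\ge4$, apply this to the underlying simple graph $G(L_3(a))$ with the two solitary edges of $G(L_r(a))$ marked. Conversely, reversing the spine and exchanging colours 1 and 2 shows that reversed sequences give isomorphic graphs. ∎

**Proof of Corollary 4.** A scheme with $2m+2$ leaves has $m$ nodes. There are $2^{m-1}$ sequences of positive integers with sum $m$. Of these, $2^{\lfloor m/2\rfloor}$ are palindromes, and none is small. Theorem 3(2) excludes $2m-2$ sequences, two of which are palindromes. Counting up to reversal gives the first formula.

Now let $r=3$. We count isomorphism classes of pairs $(G,e)$ with $e$ solitary. Give $e$ colour 1, choose an end of $e$, and name the other two colours. By Theorem 2 and the uniqueness just proved, these objects correspond bijectively to the $C_m$ plane full binary trees with $m$ internal vertices. Here colour 2 pairs the parent with the left child.

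Exchanging colours 2 and 3 mirrors the tree. Changing the chosen end exchanges the two subtrees of the root. These commuting involutions give an action of a group of order four.

Let $s_j$ count the mirror-symmetric trees with $j$ internal vertices. Then $s_0=1$, $s_{2j+1}=C_j$, and all other $s_j$ vanish. Each of the two involutions fixes $s_m$ trees. Their product fixes $\sum_{i+j=m-1}s_is_j$ trees, which is $C_{(m-1)/2}$ for odd $m$ and $2C_{m/2-1}$ for even $m$. By Burnside's lemma there are $E_m$ pairs $(G,e)$.

We subtract the pairs in which $G$ has another solitary edge. Since $m\ge8$, at most two colours have solitary edges, by (B) and (D). There are three disjoint cases.

- *The colour of $e$ has two solitary edges.* Then the scheme is a caterpillar with a distinguished end. It is determined by the word in $\{2,3\}^{m-2}$ listing the straight colours at its interior nodes. Up to exchanging the two letters, this gives $2^{m-3}$ pairs.
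- *The pattern is $(2,1)$ and $e$ is the singleton.* By (C), after renaming colours the scheme is $L_3(1,\dots,1,a_p)$ with $p,a_p\ge2$. These are the caterpillars whose word has exactly one letter 2. Up to reversal, this gives $\lceil(m-2)/2\rceil$ pairs.
- *The pattern is $(1,1)$.* By the proof of Theorem 3, this gives $2^{m-1}-2m+2$ pairs.

These numbers sum to $5\cdot2^{m-3}-\lfloor3m/2\rfloor+1$. Subtracting from $E_m$ gives the second formula. ∎
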